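\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Proof}{\noindent{\bf Proof:}\quad}

\def\F{\mathbb{F}}
\def\Fq{\mathbb{F}_q}
\def\QQ{\mathbb{Q}}
\def\PG{\mathrm{PG}}
\def\GL{\mathrm{GL}}
\def\rk{\mathrm{rk}}
\def\Hom{\mathrm{Hom}}
\def\Kb{\overline{K}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cA{\mathcal{A}}
\def\cY{\mathcal{Y}}
\def\cM{\mathcal{M}}
\def\cE{\mathcal{E}}
\def\ft{\mathfrak{t}}

\begin{document}

\title{A subcubic bound for the number of nonsingular $n\times n\times n$ tensors and finite semifields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
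We prove that, for large $n$, the number of nonsingular tensors in $\Fq^n\otimes\Fq^n\otimes\Fq^n$ is $O_n(q^{n^{3-1/11}\log n})$, provided that the characteristic is large in terms of $n$. The best earlier exponent was $n^3-n+2$. In particular the bound holds for the number of semifields of order $p^n$, as $p$ runs over all primes. It also determines to first order the exponent of the density of square full-rank MRD codes in large characteristic. The proof uses no classification. It compares the singularities of the variety of zero divisors of a tensor with the deformations of the tensor.
\end{abstract}

\section{Introduction}

\subsection{Motivation and main results}

A tensor in $\F^n\otimes\F^n\otimes\F^n$ can be viewed as a bilinear map $T:\F^n\times\F^n\to\F^n$. It is {\it nonsingular} if $T(u,v)\neq0$ whenever $u\neq0$ and $v\neq0$. Over a finite field the nonsingular tensors are the multiplications of presemifields. Over a prime field their orbits under $\GL(n,\F)^3$ correspond to the isotopism classes of finite semifields, and hence to the semifield planes \cite{Knuth,Lavrauw}.

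Understanding the set of these classes is a stated motivation of Lavrauw and Sheekey \cite{LaSh} for their classification of $2\times3\times3$ tensors. The first question about this set in general dimension is its size. The orbit of the field $\F_{q^n}$ contains about $q^{3n^2-2n}/n$ tensors, while the best upper bound for the number $N_n(q)$ of nonsingular tensors over $\Fq$ has been $O_n(q^{n^3-n+2})$, see \cite{GR}. So it was not known whether semifields can depend on a positive proportion of their $n^3$ structure constants. Groups do: there are at least $p^{2n^2(n-6)/27}$ groups of order $p^n$ \cite{Higman}. We show that in large characteristic semifields do not. Put
\[
e(n)=n^{3-1/11}\log n .
\]

\begin{maintheorem}
For every sufficiently large $n$ there are constants $c(n)$ and $p(n)$ such that
\[
N_n(q)\le c(n)\,q^{e(n)}
\]
whenever $q$ is a prime, or a power of a prime greater than $p(n)$. In particular, for every prime $p$ there are at most $c(n)p^{e(n)}$ semifields of order $p^n$ up to isomorphism, and at most that many semifield planes of order $p^n$.
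\end{maintheorem}

Thus a random $n\times n\times n$ tensor over $\F_p$ is nonsingular with probability $p^{-(1-o(1))n^3}$, when first $p$ and then $n$ tends to infinity. To first order in the exponent, this is the probability of drawing one prescribed tensor. The constants are not explicit, and the theorem gives no information for fixed $p$ and growing $n$.

We outline the proof. Over the algebraic closure, the equation $T(u,v)=0$ defines a variety $Y$ whose nontrivial components are all moved by the Galois group. We show that $Y$ must therefore be singular in codimension one, along a locus that cannot be covered by a hypersurface of small degree (Section \ref{sec:walls}). These singularities disappear when enough of the equations are dropped (Section \ref{sec:sub}). If $T$ moves in a large family, we find a subfamily in which some of the equations are constant, and the others vary freely outside a hypersurface of small degree (Section \ref{sec:def}). The singularities must then come from the constant equations alone, which is a contradiction.

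\subsection{Historical context}

Three-dimensional semifields were classified by Menichetti \cite{Me77}, and Gluesing-Luerssen \cite{GL} deduced the exact number of $3\times3$ maximum rank distance (MRD) codes of minimum distance $3$. For prime $n$, Gruica, Ravagnani, Sheekey and Zullo \cite{GRSZ} gave an asymptotic formula for the density of $n\times n$ MRD codes of minimum distance $n$, or equivalently for $N_n(q)$. That formula rests on the classification asserted in \cite{Me96}, to which Nagy and Zhou \cite{NZ} have recently found counterexamples.

For general $n$, estimating this density is part of \cite[Problem 1]{GRSZ}. The bound $O_n(q^{-n+2})$ for the density is due to Gruica and Ravagnani \cite[Theorem 5.9]{GR}. It was recovered by Asgarli, Duan, Kaplan and Lai \cite{ADKL} with a second moment argument. Most other work on the number of semifields concerns lower bounds, see for example \cite{Kantor,GK,KSZ}.

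Several ideas used below come from elsewhere. Studying semifields over large fields through the geometry of the determinant goes back to \cite{Me96}. Producing rational points from log canonical centres, as in Lemma \ref{lem:centre}, is the method of Koll\'ar's work on Ax's conjecture \cite{KoAx}. The passage to a well-behaved subfamily in Section \ref{sec:def} is in the spirit of Schmidt's regularisation of systems of forms \cite{Schmidt}, and of the theory of tensors of bounded strength \cite{BDE}.

\section{Definitions and preliminary results}\label{sec:prelim}

Until Section \ref{sec:count}, $K$ is a nonprincipal ultraproduct of finite fields whose characteristics tend to infinity. It is an uncountable field of characteristic zero. By the theorems of Lang--Weil and Chevalley--Warning it has the following properties (see \cite{Ax}).
\begin{itemize}
\item[(K1)] Every geometrically irreducible variety over $K$ has a $K$-point.
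\item[(K2)] Any $r$ quadratic forms over $K$ in more than $2r$ variables have a common nontrivial zero over $K$.
\end{itemize}
Vector spaces are over $K$ and varieties are over $\Kb$, unless we say otherwise. A tuple of vectors is {\it generic} over a finitely generated subfield of $K$ if its coordinates are algebraically independent over that subfield. Such tuples exist over $K$. The word {\it general} refers to a dense Zariski open set.

Let $V_1,V_2,W$ be copies of $K^n$, $n\ge3$, and fix a nonsingular bilinear map $T:V_1\times V_2\to W$. We write $\QQ(T)$ for the field generated by its coefficients, and $w\cdot y$ for the pairing of $w\in W^\vee$ with $y\in W$. Put
\[
T_u=T(u,\cdot),\qquad f(u)=\det T_u .
\]
Let $X$ be the divisor of $f$ in $V_1$, and let $Y\subset V_1\times V_2$ be the scheme $T(u,v)=0$. Then $X$ has degree $n$ and has no nonzero $K$-point.

By a {\it valuation} we mean a positive rational multiple of a divisorial valuation centred on a smooth variety, and $A(\nu)$ denotes its log discrepancy. The value of $\nu$ on a vector is its least value on a coordinate. Giving positive integer weights to the regular parameters at a point, which need not be closed, defines a {\it monomial} valuation, for which $A(\nu)$ is the sum of the weights. An effective $\QQ$-divisor $\Delta$ is {\it log canonical} (lc) if $A(\nu)\ge\nu(\Delta)$ for all $\nu$. The valuations with equality are then its {\it lc places}, and their centres are its {\it lc centres}. We need two standard facts.
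\begin{itemize}
\item[(L1)] The lc property can be checked on the components $E_i$ of the normal crossing divisor of a log resolution. The lc places are then the monomial valuations at generic points of intersections of those $E_i$ that are lc places. In particular there are finitely many lc centres. See \cite[Chapter 2]{KoBook}.
\item[(L2)] An intersection of lc centres of an lc divisor is a union of lc centres \cite[Theorem 9.1]{Fujino}.
\end{itemize}

\begin{lemma}\label{lem:centre}
Let $\Delta$ be an effective homogeneous $\QQ$-divisor on $V_1$, defined over $K$, which is lc and has degree less than $n$. Then no lc centre of $\Delta$ is contained in $X$.
\end{lemma}
\Proof
Suppose that some lc centre lies in $X$. The lc centres are finite in number, so they are cones and contain $0$. By (L2) their intersection $Z\subseteq X$ is itself an lc centre. It is irreducible and Galois invariant.

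We claim that $Z\ne\{0\}$. The blow-up of $0$ is a line bundle over $\PG(V_1)$, with zero section $E$. The strict transform $\Delta'$ is the pull-back of an lc divisor on $\PG(V_1)$, so $\Delta'+E$ is lc. The coefficient of $E$ in the crepant pull-back of $\Delta$ is $\deg\Delta-n+1<1$. Hence no lc place of $\Delta$ has its centre in $E$, which proves the claim. Now (K1), applied to the projectivisation of $Z$, gives a nonzero $K$-point of $X$, a contradiction.
\qed

\begin{lemma}\label{lem:pole}
The divisor $X$ is lc. If $\nu$ is an lc place of $X$, and $\theta\in K[V_1][1/f]$ is nonzero and homogeneous of negative degree, then $\nu(\theta)<0$.
\end{lemma}
\Proof
If the log canonical threshold $c$ of $X$ were less than $1$, then $cX$ would contradict Lemma \ref{lem:centre}. So $X$ is lc.

Suppose that $\nu(\theta)\ge0$. Take a common log resolution of $X$ and $\mathrm{div}(\theta)$. Let $b$ be the maximum of $\mathrm{ord}_{E_i}(\theta)/\mathrm{ord}_{E_i}(f)$ over those $E_i$ that are lc places of $X$. By (L1) we have $b\ge0$. For small rational $\varepsilon>0$ the divisor
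\[
\Delta=X+\varepsilon\,(\mathrm{div}(\theta)-bX)
\]
is effective and lc, and an $E_i$ attaining the maximum is an lc place of $\Delta$ with centre in $X$. Since $\deg\Delta=n+\varepsilon(\deg\theta-bn)<n$, this contradicts Lemma \ref{lem:centre}.
\qed

\medskip

We transfer this to $V_1\times V_2$.

\begin{lemma}\label{lem:val}
Let $\nu$ be a valuation centred at a point $z$ of $V_1\times V_2$. Let $e_1(u),\dots,e_n(u)$ be rational maps $V_1\to W$ over $\Kb$ that are regular at $z$ and form a basis there, and write $T(u,v)=\sum t_ie_i(u)$. Then
\[
A(\nu)\ge\sum_i\nu(t_i).
\]
If equality holds and $f(z)=0$, then $\nu(T_u^{-1}e_i)\ge-\nu(t_i)$ for all $i$, and $\nu(\theta)<0$ for every $\theta$ as in Lemma \ref{lem:pole}.
\end{lemma}
\Proof
The map $(u,v)\mapsto(u,t)\in V_1\times\mathbb{A}^n$ is birational and regular at $z$, and its Jacobian is a unit times $f$. So the log discrepancy of $\nu$ on $V_1\times\mathbb{A}^n$ is $A(\nu)+\nu(f)$. The product of $\mathbb{A}^n$ with a log resolution of $X$ is a log resolution of the divisor of $ft_1\cdots t_n$. Hence this divisor is lc, which is the stated inequality.

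If equality holds, then $\nu$ is an lc place of this divisor. By (L1) it satisfies $\nu(\sum c_\alpha(u)t^\alpha)=\min_\alpha\nu(c_\alpha(u)t^\alpha)$. Also its restriction to $\Kb(V_1)$, which is nontrivial because $\nu(f)>0$, is an lc place of $X$. The first conclusion now follows from $v=\sum t_iT_u^{-1}e_i$ and $\nu(v)\ge0$, and the second from Lemma \ref{lem:pole}.
\qed

\begin{definition}
A {\it wall} is an irreducible component of dimension $n-1$ of the singular locus of $Y$.
\end{definition}

\begin{lemma}\label{lem:Y}
The scheme $Y$ is a reduced complete intersection of dimension $n$. At the generic point of a wall, the Jacobian of $T$ has rank $n-1$ and $Y$ has a node. For each $b$, the set $\{u:\dim\ker T_u\ge b\}$ has codimension at least $b$.
\end{lemma}
\Proof
Let $t_1,\dots,t_n$ be the coordinates of $T(u,v)$. Let $z\in Y$ be a point of codimension $c$ in $V_1\times V_2$, at which the Jacobian has rank $r$. We may assume that $t_1,\dots,t_r$ belong to a system of regular parameters at $z$. Let $\nu_z$ be the monomial valuation that gives them weight $2$, and the other parameters weight $1$. Then $\nu_z(t_i)\ge2$ for all $i$, so Lemma \ref{lem:val} gives
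\begin{equation}\label{eq:cr}
c+r=A(\nu_z)\ge\sum_i\nu_z(t_i)\ge2n .
\end{equation}
Hence $c\ge n$, and $c=n$ implies $r=n$. So $Y$ is a generically reduced complete intersection, and therefore reduced. The last assertion follows from $\dim Y=n$.

At the generic point of a wall we have $c=n+1$ and $r<n$, so $r=n-1$. If the quadratic part of $t_n$ modulo $t_1,\dots,t_{n-1}$ were degenerate, we could choose the two remaining parameters $x,y$ so that $t_n\in(t_1,\dots,t_{n-1},x^2)+(x,y)^3$. The weights $6,\dots,6,3,2$ would then give $A(\nu)=6n-1$ and $\nu(t_i)\ge6$ for all $i$, contrary to Lemma \ref{lem:val}.
\qed

\section{Nonsingular tensors in $\F^n\otimes\F^n\otimes\F^n$}

\subsection{Walls and hypersurfaces of small degree}\label{sec:walls}

It is important in the next theorem that $g$ may depend on $u_0,\dots,u_k$.

\begin{theorem}\label{thm:walls}
Let $2\le k<n$ and let $u_0,\dots,u_k\in V_1$ be generic over $\QQ(T)$. Let $g\in K[V_2]$ be a nonzero form of degree $d$, where $1\le d\le k/2$. Then some wall $D$ contains a point $(u,v)$ over $\Kb$ with
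\[
u\in u_0+\langle u_1,\dots,u_k\rangle,\qquad g(v)\ne0 .
\]
At the generic point of $D$ we have $1\le\dim\ker T_u\le k$.
\end{theorem}
\Proof
Put $U=\langle u_0,\dots,u_k\rangle$. Let $\mathbb{P}Y\subset\PG(V_1)\times\PG(V_2)$ be the scheme $T=0$, and let $Y'$ be its intersection with $\PG(U)\times\PG(V_2)$. Over the algebraic closure of $\QQ(T)$, these intersections for varying $U$ form a Grassmann bundle over $\mathbb{P}Y$, and $Y'$ is a geometric generic fibre of its map to the Grassmannian. So the map from $Y'$ to $\mathbb{P}Y$ over that field is flat with regular fibres. By Lemma \ref{lem:Y}, $Y'$ is a reduced complete intersection of dimension $k-1$, and its singular points of codimension one are nodes lying over generic points of walls.

The Koszul complex resolves $\cO_{Y'}(0,m)$ by sums of the line bundles $\cO(-i,m-i)$, $0\le i\le n$, on $\PG(U)\times\PG(V_2)$. Let $1\le m\le k$. For $1\le i\le k$ such a bundle has no cohomology because of the first factor. For $i>k$ it has none because $-n<m-i<0$. Hence
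\begin{equation}\label{eq:sections}
\Kb[V_2]_m\cong H^0(Y',\cO(0,m))\qquad(1\le m\le k).
\end{equation}

Suppose that $g$ vanishes at every singular point of codimension one of $Y'$. For an irreducible component $Z$ of $Y'$, let $g_Z$ be the rational section equal to $g$ on $Z$ and to $0$ on the other components. The conductor of a node is its maximal ideal, so $g_Z$ is regular in codimension one. Since $Y'$ is Cohen--Macaulay, $g_Z$ is regular everywhere, and by \eqref{eq:sections} it is a form of degree $d$ on $V_2$. For $Z\ne Z'$ the form $g_Zg_{Z'}$ vanishes on $Y'$, so it is the zero polynomial by \eqref{eq:sections}. As $g=\sum g_Z$, exactly one $g_Z$ is nonzero. This component $Z$ is Galois invariant, so it has a $K$-point by (K1). That contradicts the nonsingularity of $T$.

So $g$ is not identically zero on some codimension one component of the singular locus of $Y'$. The hyperplane $\langle u_1,\dots,u_k\rangle$ of $U$ is generic over the field of definition of $Y'$, so this component does not lie over it. This gives the wall $D$ and the required point. The projection of $D$ to $\PG(V_1)$ meets the generic subspace $\PG(U)$, so it has codimension at most $k$. The last assertion follows from Lemma \ref{lem:Y}, since $v\neq0$.
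\qed

\subsection{Subsystems of the equations of $Y$}\label{sec:sub}

Consider subspaces
\[
C\le W^\vee,\qquad \cP_1\le\Hom(V_1,W^\vee),\qquad\cP_2\le\Hom(V_2,W^\vee).
\]
Put $W'=C^\perp\le W$, $l=\dim W'$, $\rho_i=\dim\cP_i$ and $\rho=\rho_1+\rho_2$. For a linear map $P$ into $W^\vee$, let $\rk_CP$ be the rank of the induced map into $W^\vee/C$. Let $\Gamma\supseteq Y$ be the scheme defined by the $n-l+\rho$ equations
\begin{equation}\label{eq:Gamma}
c\cdot T(u,v)=0,\qquad P_1u\cdot T(u,v)=0,\qquad P_2v\cdot T(u,v)=0,
\end{equation}
where $c,P_1,P_2$ run through bases of $C,\cP_1,\cP_2$. We show that a wall does not extend to a singularity of codimension one of $\Gamma$.

\begin{theorem}\label{thm:sub}
Suppose that $k\ge\rho$, that $l>2\rho$, and that $\rk_CP\ge26k\rho^2$ for all nonzero $P\in\cP_2$. Let $D$ be a wall such that, at its generic point, $1\le\dim\ker T_u\le k$ and $\dim(C+\cP_1u+\cP_2v)=n-l+\rho$. Then there is no irreducible variety $\Sigma$ with
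\[
D\subseteq\Sigma\subseteq\Gamma,\qquad\dim\Sigma\ge n+l-\rho-1,
\]
along which the differentials of the equations \eqref{eq:Gamma} are linearly dependent.
\end{theorem}

\Proof
Put $L_u=\{v:T(u,v)\in W'\}$ and $Q_{P,u}(v)=Pv\cdot T(u,v)$. Call a geometric point $u$ {\it degenerate} if, for some nonzero $P$ in the scalar extension of $\cP_2$, the form $Q_{P,u}$ vanishes on a subspace of $L_u$ of dimension $l-2\rho$. This is a closed condition on $u$. In the first two steps we show that $u$ is not degenerate at the generic point of $D$. For these steps we may assume that $\rho_2\ge1$. We use the quadratic forms
\[
S_P(y)=P(T_u^{-1}y)\cdot y\qquad(y\in W'),
\]
whose coefficients are linear in $P$ and homogeneous of degree $-1$ in $u$. Put $R=24k\rho$.

\medskip
{\bf Step (1):} {\it For generic $u\in V_1$ and all nonzero $P\in\cP_2\otimes\Kb$ we have $\rk\,S_P\ge R$.}
\medskip

Take $u$ over $K$, generic over a field of definition of $T$, $C$ and $\cP_2$. First let $P\in\cP_2$. Let $\partial$ run through the derivations of $K$ that kill this field and the coordinates of $P$. The vectors $\partial u$ then fill a subspace of $V_1$ of codimension at most $\rho$. The derivative of a quadratic form vanishes on the radical of the form. So for $y$ in the radical of $S_P$ we have
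\[
w(y)\cdot T(\partial u,T_u^{-1}y)=0,
\]
where $w(y)\in W^\vee$ is the functional $x\mapsto P(T_u^{-1}x)\cdot y$. Therefore, on the radical, the condition $w(y)\cdot T(V_1,T_u^{-1}y)=0$ amounts to at most $\rho$ quadratic equations in $y$. Since $T$ is nonsingular, these equations have no solution over $K$ with $w(y)\ne0$. The linear map $y\mapsto w(y)$ on $W'$ has rank $\rk_CP$, so it is injective on a subspace of the radical of dimension at least $\rk_CP-\rk\,S_P$. By (K2),
\[
\rk\,S_P\ge\rk_CP-2\rho\ge\rho R .
\]
Now let $P\ne0$ be defined over $\Kb$. The span of its Galois conjugates contains a nonzero element of $\cP_2$, which is a combination of at most $\rho$ conjugates. Hence $\rho\cdot\rk\,S_P\ge\rho R$.

\medskip
{\bf Step (2):} {\it At the generic point $z$ of $D$, $u$ is not degenerate.}
\medskip

Regard the $R\times R$ minors of $S_P$ as forms of degree $R$ in $P$. By Step (1) there are $\rho_2$ linear combinations of them, with coefficients in $K$, that have no common nontrivial zero for general $u$. Their resultant $\theta\in K[V_1][1/f]$ is nonzero and homogeneous of negative degree.

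Let $\nu=\nu_z$ be the valuation from the proof of Lemma \ref{lem:Y}. Equality holds throughout \eqref{eq:cr}. By Lemma \ref{lem:val}, $\nu(\theta)<0$, and all entries of $T_u^{-1}$ have value at least $-2$. Embed the valuation ring in $\cO=\kappa[[s]]$, with $\kappa$ algebraically closed and $\nu(s)=1$, and let $\bar u$ be the reduction of $u$. Suppose that $\bar u$ is degenerate, say $Q_{P_0,\bar u}$ vanishes on $L\le L_{\bar u}$, where $\dim L=l-2\rho$.

At most $k$ elementary divisors of $T_u$ over $\cO$ are nonunits. So $T_u^{-1}$ is integral on a direct summand of $W'\otimes\cO$ of rank at least $l-k$. Modulo $s$ it maps this summand injectively into $L_{\bar u}$, and $\dim L_{\bar u}\le l+k$. Intersecting with $L$, we obtain a direct summand $\Lambda$ of $W'\otimes\cO$, of corank at most $2k+2\rho\le4k$, such that $T_u^{-1}\Lambda$ is integral and reduces into $L$.

Extend $P_0$ to a basis $P_0,\dots,P_{\rho_2-1}$ of $\cP_2\otimes\cO$, and substitute
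\[
P=x_0P_0+s\sum_{i\ge1}x_iP_i .
\]
Write $S_P$ in a basis of $W'\otimes\cO$ that extends a basis of $\Lambda$. As polynomials in the $x_i$, the entries in the block $\Lambda\times\Lambda$ have value at least $1$, and all entries have value at least $-2$. A term of an $R\times R$ minor has at most $8k$ factors outside this block. So every such minor has value at least $R-24k$, and the same then holds in any basis of $W'\otimes\cO$.

The resultant has degree $R^{\rho_2-1}$ in each of the $\rho_2$ forms, and a linear substitution multiplies it by the $R^{\rho_2}$-th power of the determinant. Hence
\[
\nu(\theta)+(\rho_2-1)R^{\rho_2}\ge\rho_2R^{\rho_2-1}(R-24k).
\]
So $\nu(\theta)\ge R^{\rho_2-1}(R-24k\rho_2)\ge0$, a contradiction.

\medskip
{\bf Step (3):} {\it The variety $\Sigma$ does not exist.}
\medskip

Suppose it does. By Step (2), $u$ is not degenerate at a general point of $\Sigma$. At the generic point of $D$, the differentials of \eqref{eq:Gamma} are independent linear combinations of the components of $dT$. By Lemma \ref{lem:Y} they satisfy at most one linear relation there, up to a scalar. So at a general point of $\Sigma$ there is a nonzero triple $(c,P_1,P_2)$, unique up to a scalar, for which the differential of
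\[
(c+P_1u+P_2v)\cdot T(u,v)
\]
vanishes.

Suppose first that $P_2\ne0$ at a general point. Differentiating with respect to $v$ shows that $v$ lies in the radical of $Q_{P_2,u}$ on the subspace $\{v':T(u,v')\perp C+\cP_1u\}$ of $L_u$. The general fibres of the rational map $(u,v)\mapsto(u,\langle P_2\rangle)$ on $\Sigma$ have dimension at least $l-2\rho$. So this radical has dimension at least $l-2\rho$, and $u$ is degenerate, a contradiction.

Hence $P_2=0$, and the nonzero functional $c+P_1u$ annihilates the image of $T_u$. By the last part of Lemma \ref{lem:Y}, the image of $\Sigma$ under $(u,v)\mapsto(u,\langle(c,P_1)\rangle)$ has dimension at most $n-1$. So a component $Z$ of a general fibre has dimension at least $l-\rho$. It lies in the subspace $L\le L_u$ of those $v$ for which $T(u,v)\perp C+\cP_1u$ and the differential of $(c+P_1u)\cdot T(u,v)$ vanishes. Note that these conditions are linear in $v$.

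All the forms $Q_{P,u}$ vanish on $Z$. If $Z$ had codimension less than $\rho_2$ in $L$, then each smooth point of $Z$ would lie in the radical of $Q_{P,u}|_L$ for some $P\ne0$. One of these radicals would have dimension at least $l-2\rho$, and $u$ would be degenerate. So the codimension is at least $\rho_2$. Put $N=n-l+\rho_1$. The spaces $L$ sweep out an irreducible variety $\Sigma'\supseteq\Sigma$, on which $f$ and the first $N$ equations $t_1,\dots,t_N$ of \eqref{eq:Gamma} vanish. At a general point of $\Sigma'$ the differentials $dt_1,\dots,dt_N$ have rank exactly $N-1$, because $D\subseteq\Sigma'$. So such a point determines $\langle(c,P_1)\rangle$, and $\dim\Sigma'\ge\dim\Sigma+\rho_2$. Thus $\Sigma'$ has codimension at most $N+1$ in $V_1\times V_2$.

At the generic point of $\Sigma'$, extend the $N$ functionals that define $t_1,\dots,t_N$ to a basis of $W^\vee$ by constant functionals. Let $e_1(u),\dots,e_n(u)$ be the dual basis, so that $T(u,v)=\sum_{i=1}^n t_ie_i(u)$. Let $\nu$ be the monomial valuation with weight $2$ on $N-1$ of $t_1,\dots,t_N$ that have independent differentials, and weight $1$ on the remaining parameters. Then $A(\nu)\le2N$, and $\nu(t_i)\ge2$ for $i\le N$. So equality holds in Lemma \ref{lem:val}, and for $i>N$ we have $\nu(t_i)=0$ and $\nu(T_u^{-1}e_i)\ge0$.

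Let $\pi(u)\in\bigwedge^{l-\rho_1}W$ be the contraction of a generator of $\bigwedge^lW'$ by the functionals $Pu$, with $P$ in a basis of $\cP_1$. It is a polynomial over $K$ of degree $\rho_1$, and it equals $e_{N+1}\wedge\dots\wedge e_n$ up to a unit. Let $\theta$ be a nonzero coordinate of $(\bigwedge^{l-\rho_1}T_u^{-1})\pi(u)$. Then $\theta\in K[V_1][1/f]$ has degree $2\rho_1-l<0$, and $\nu(\theta)\ge0$. This contradicts Lemma \ref{lem:val}.
\qed

\subsection{Tensors with many deformations}\label{sec:def}

From now on $n$ is large, and implied constants are absolute. Put
\[
\delta=n^{-1/11}\log n,\quad \lambda=\frac{\delta n^2}{16},\quad j=\lceil n^{4/11}\rceil,\quad J=\Big\lceil \frac{81j}{\delta}\Big\rceil,\quad k=\lceil n^{8/11}\log n\rceil .
\]
Throughout this section we assume that $\QQ(T)$ has transcendence degree greater than $e(n)=\delta n^3$.

For a finitely generated subfield $F$ of $K$, let
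\[
\ft(F)=\{\partial T:\partial\in\mathrm{Der}_F(K)\}.
\]
This is a $K$-space of bilinear maps $B:V_1\times V_2\to W$, and its dimension is the transcendence degree of $F(T)$ over $F$. Adjoining $m$ elements to $F$ lowers this dimension by at most $m$. If $\phi$ is a linear map defined over $F$, then adjoining the coordinates of $\phi(T)$ replaces $\ft(F)$ by $\ft(F)\cap\ker\phi$. To {\it freeze} a vector $u\in V_1$ is to adjoin the coordinates of $u$ and of $T(u,\cdot)$. This lowers the dimension by at most $2n^2$, and afterwards $B(u,\cdot)=0$ for all $B\in\ft(F)$. We freeze vectors of $V_2$ in the same way.

Choose $u_1,\dots,u_k\in V_1$ generic over $\QQ(T)$, and let $F_0$ be obtained from $\QQ$ by freezing them.

\begin{definition}
A {\it system} consists of a finitely generated field $F$ with $F_0\subseteq F\subset K$, and subspaces $C\le W^\vee$, $\cP_1\le\Hom(V_1,W^\vee)$ and $\cP_2,\cP_3\le\Hom(V_2,W^\vee)$ defined over $F$, such that the polynomials
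\begin{equation}\label{eq:types}
c\cdot T(u,v),\quad P_1u\cdot T(u,v),\quad P_2v\cdot T(u,v),\quad P_3v\cdot T(u,v')-P_3v'\cdot T(u,v)
\end{equation}
have coefficients in $F$, for all $c\in C$ and $P_i\in\cP_i$ defined over $F$. Its {\it weight} is
\[
\dim\ft(F)+\lambda(\dim C+\sigma_1+\sigma_2+\sigma_3),
\]
where $\sigma_i$ is the maximum of $\dim(C+\cP_ix_1+\dots+\cP_ix_J)$ over all vectors $x_1,\dots,x_J$.
\end{definition}

The expressions \eqref{eq:types} vanish identically when $T$ is replaced by any $B\in\ft(F)$.

Fix a system of maximal weight, and write $\ft=\ft(F)$. Replace each $\cP_i$ by a complement, defined over $F$, of the subspace of its elements with image in $C$. This does not change the weight. We use the notation $l,\rho_1,\rho_2,\rho$ of Section \ref{sec:sub}. Comparison with the system $(F_0,0,0,0,0)$ gives $\dim\ft\ge\delta n^3-2kn^2-4\lambda n\ge\delta n^3/2$. The elements of $\ft$ take values in $C^\perp$, so
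\begin{equation}\label{eq:l}
l\ge\delta n/2 .
\end{equation}

\begin{lemma}\label{lem:max}
The following hold.
\begin{enumerate}
\item[(i)] If $w\in W^\vee\setminus C$, then the space of bilinear forms $w\cdot\ft$ has dimension at least $\lambda-n$.
\item[(ii)] For any $x_1,\dots,x_m\in V_1$ and $y_1,\dots,y_m\in V_2$, the space $C'=C+\sum_h\cP_1x_h+\sum_h(\cP_2+\cP_3)y_h$ satisfies $\dim C'/C\le64m/\delta$.
\item[(iii)] We have $\rk_CP\ge\lambda/n-1$ if $0\neq P\in\cP_1$, and also if $P=P_2+P_3$ with $P_2\in\cP_2$, $P_3\in\cP_3$ not both zero.
\item[(iv)] For general $u,v_1,\dots,v_j$, evaluation at these vectors is an injective map from $\cP_1\oplus(\cP_2\oplus\cP_3)^j$ to $W^\vee/C$. In particular $\rho\le64/\delta$.
\end{enumerate}
\end{lemma}
\Proof
(i) Adjoin the coordinates of $w$ and of $w\cdot T$ to $F$, and add $w$ to $C$. This lowers $\dim\ft$ by at most $n+\dim(w\cdot\ft)$, and raises the rest of the weight by at least $\lambda$.

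(ii) Freeze all $x_h$ and $y_h$. This lowers $\dim\ft$ by at most $4mn^2$. Polarising \eqref{eq:types} shows that $C$ may then be replaced by $C'$. So $\lambda\dim C'/C\le4mn^2$.

(iii) Let $P=P_2+P_3$ and $P'=P_2-P_3$. For $B\in\ft$ we have
\[
Pv\cdot B(u,v')+P'v'\cdot B(u,v)=0 .
\]
If $w=P'v'\notin C$ for some $v'$, then $w\cdot B(u,v)=0$ whenever $Pv\in C$. So $\dim(w\cdot\ft)\le n\,\rk_CP$, and $\rk_CP\ge\lambda/n-1$ by (i). The same holds with $P$ and $P'$ exchanged. At least one of $\rk_CP$, $\rk_CP'$ is nonzero, so both are at least $\lambda/n-1$. For $P\in\cP_1$ argue in the same way, with $P'=P$ and the two factors exchanged.

(iv) Otherwise there is a nonzero element of the kernel depending rationally on $u,v_1,\dots,v_j$. Differentiate the resulting identity with respect to $u$, or to one of the $v_h$. We find a map $P$ as in (iii) whose image lies in a space $C'$ as in (ii), with $m=j$. This is impossible, since $64j/\delta<\lambda/n-1$. The bound for $\rho$ now follows from (ii) with $m=1$.
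\qed

\medskip

The next lemma says that, on $j$ general vectors, $\ft$ satisfies no linear relations other than those imposed by the system.

\begin{lemma}\label{lem:rel}
Let $u^0\in V_1$ and $v_1^0,\dots,v_j^0\in V_2$ be general. Suppose that $w_1^0,\dots,w_j^0\in W^\vee$ satisfy $\sum_hw_h^0\cdot B(u^0,v_h^0)=0$ for all $B\in\ft$. Then
\begin{equation}\label{eq:standard}
w_h^0\in C+\gamma_hu^0+\sum_i(\alpha_{hi}+\beta_{hi})v_i^0\qquad(1\le h\le j)
\end{equation}
for some $\gamma_h\in\cP_1$, $\alpha_{hi}=\alpha_{ih}\in\cP_2$ and $\beta_{hi}=-\beta_{ih}\in\cP_3$.
\end{lemma}
\Proof
Near a general point the relations form a vector bundle. So there are rational functions $w_h$ of $(u,v_1,\dots,v_j)$, regular at $0$ with $w_h(0)=w_h^0$, such that
\begin{equation}\label{eq:identity}
\sum_hw_h(u,v_1,\dots,v_j)\cdot B(u^0+u,v_h^0+v_h)=0\qquad(B\in\ft).
\end{equation}
Let $P_h\in\Hom(V_1,W^\vee)$ and $P_{hi}\in\Hom(V_2,W^\vee)$ be the derivatives of $w_h$ at $0$ with respect to $u$ and to $v_i$.

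Let $F'$ be obtained from $F$ by freezing $u^0,v_1^0,\dots,v_j^0$. For $B\in\ft(F')$, the cubic terms of \eqref{eq:identity} give
\[
P_hu\cdot B(u,v)=0,\qquad P_{hi}v'\cdot B(u,v)+P_{ih}v\cdot B(u,v')=0 .
\]
Thus the maps $P_h$, $\frac12(P_{hi}+P_{ih})$ and $\frac12(P_{hi}-P_{ih})$ satisfy on $\ft(F')$ the identities required of elements of $\cP_1$, $\cP_2$ and $\cP_3$ respectively. Let $P'$ be one of these maps, and let $\cP_a$ be the corresponding space. We claim that
\begin{equation}\label{eq:approx}
\rk_C(P'-P)\le r:=64J/\delta+J\quad\mbox{for some }P\in\cP_a .
\end{equation}

Adjoin to $F'$ the entries of $P'$, and then the coefficients of the corresponding polynomial in \eqref{eq:types}. The second step does not change the space of deformations. We obtain a system in which $\cP_a$ is replaced by $\cP_a+\langle P'\rangle$, and $\dim\ft$ has dropped by at most $2(j+1)n^2+n^2\le5jn^2$. By maximality, $\sigma_a$ has grown by at most $5jn^2/\lambda=80j/\delta<J$. So for general $x_1,\dots,x_J$ the vectors $P'x_h$ are dependent modulo $C+\sum_h\cP_ax_h$. After renumbering, fix general $x_1,\dots,x_{J-1}$ and put
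\[
C^0=C+\sum_{h<J}(\cP_a+\langle P'\rangle)x_h .
\]
Then $(P'-P(x))x\in C^0$ for some $P(x)\in\cP_a$ depending rationally on $x$. Differentiating at a general $x$ shows that the image of $P'-P(x)$ lies in $C^0+\cP_ax$. By Lemma \ref{lem:max}(ii) this proves \eqref{eq:approx}.

Choose such approximations $\gamma_h$, $\alpha_{hi}=\alpha_{ih}$ and $\beta_{hi}=-\beta_{ih}$ to the three kinds of maps, and subtract
\[
\gamma_h(u^0+u)+\sum_i(\alpha_{hi}+\beta_{hi})(v_i^0+v_i)
\]
from $w_h$. This preserves \eqref{eq:identity}. So we may assume that $\rk_CP_h\le r$ and $\rk_CP_{hi}\le2r$, and we must show that each $w_i^0$ lies in $C$. The terms of \eqref{eq:identity} that are bilinear in $u$ and $v_i$ give
\[
-w_i^0\cdot B(u,v_i)=P_iu\cdot B(u^0,v_i)+\sum_hP_{hi}v_i\cdot B(u,v_h^0)+\sum_hw_{hi}(u,v_i)\cdot B(u^0,v_h^0),
\]
where the second derivatives $w_{hi}$ do not depend on $B$. Since $C$ annihilates the values of $B$,
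\[
\dim(w_i^0\cdot\ft)\le rn+2jrn+jn=O(j^2n/\delta^2)=O(n^{21/11}/\log^2n).
\]
This is less than $\lambda-n$, because $\lambda=n^{21/11}(\log n)/16$. So $w_i^0\in C$ by Lemma \ref{lem:max}(i).
\qed

\medskip

Now choose $u_0\in V_1$ generic over $F(T)$.

\begin{lemma}\label{lem:g}
There is a nonzero form $g\in K[V_2]$, with $1\le\deg g\le k/2$, such that for all $u\in u_0+\langle u_1,\dots,u_k\rangle$ and all $v$ over $\Kb$ with $g(v)\ne0$ we have
\begin{equation}\label{eq:good}
\dim(C+\cP_1u+\cP_2v)=n-l+\rho,\qquad\dim\langle B(u,v):B\in\ft\rangle\ge l-\rho .
\end{equation}
\end{lemma}
\Proof
For $1\le i\le k$ and $B\in\ft$ we have $B(u_i,\cdot)=0$. For $P\in\cP_1$ this gives $Pu_i\cdot B(u,v)=-Pu\cdot B(u_i,v)=0$, so $Pu_i\in C$ by Lemma \ref{lem:max}(i). Hence we may take $u=u_0$.

Put $W''=(C+\cP_1u_0)^\perp$, which has dimension $l-\rho_1$. Let $\cM$ be the quotient of the graded module $W''\otimes K[V_2]$ by the linear relations $B(u_0,v)$, $B\in\ft$. Put $\cE=\bigwedge^{\rho_2+1}\cM$. The second condition in \eqref{eq:good} fails exactly on the support of $\cE$.

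Take general $v_1,\dots,v_j$ and extend them to a basis of $V_2$. Let $x=(x_1,\dots,x_j)$ be the first $j$ coordinates and $y$ the others. By Lemma \ref{lem:rel}, the tuples $(B(u_0,v_1),\dots,B(u_0,v_j))$ are exactly the tuples $(b_1,\dots,b_j)$ of vectors of $W''$ for which the matrix $(Pv_h\cdot b_i)_{h,i}$ is alternating for all $P\in\cP_2$ and symmetric for all $P\in\cP_3$. By Lemma \ref{lem:max}(iv), the functionals $Pv_h$, with $P$ in bases of $\cP_2$ and $\cP_3$, form part of a coordinate system on $W''$. Therefore $\cM/(y)\cM$ is a direct sum of $K[x]$-modules of three kinds:
\begin{itemize}
\item copies of $K$;
\item modules with generators $\epsilon_1,\dots,\epsilon_j$ and relations $x_h\epsilon_i=-x_i\epsilon_h$;
\item exactly $\rho_2$ modules with generators $\epsilon_1,\dots,\epsilon_j$ and relations $x_h\epsilon_i=x_i\epsilon_h$.
\end{itemize}
An array that is symmetric in its first two indices and skew in its last two is zero. Applied to $x_ax_b\epsilon_c$, this shows that modules of the second kind are killed by $(x)^2$. Applied to $x_a\epsilon_b\wedge\epsilon_c$, it shows that the exterior square of a module of the third kind is killed by $(x)$. So $(x)^2$ kills $\cE/(y)\cE=\bigwedge^{\rho_2+1}(\cM/(y)\cM)$.

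The module $\cE$ has at most $G=n^{\rho+1}$ generators, all of degree zero. By the above, it is generated over $K[y]$ by at most $G(j+1)$ elements of degree at most one. So the annihilator of $\cE$ has codimension at most $G^2(j+1)\dim K[y]_d$ in $K[V_2]_d$. For $d\le n$,
\[
\frac{\dim K[y]_d}{\dim K[V_2]_d}=\prod_{i=0}^{d-1}\frac{n-j+i}{n+i}\le\exp\Big(-\frac{jd}{2n}\Big).
\]
Hence $\cE$ is killed by a nonzero form of degree
\[
d=\lceil(4\rho+8)(n/j)\log n\rceil=O(n^{8/11}).
\]
Multiply this form by a nonzero maximal minor of the map $\cP_2\to(W'')^\vee$, $P\mapsto Pv$, to ensure the first condition in \eqref{eq:good}. The product $g$ has degree $d+\rho_2\le k/2$.
\qed

\subsection{The transcendence degree of a nonsingular tensor}

\begin{theorem}\label{thm:trdeg}
There is an absolute constant $n_0$ such that, for $n\ge n_0$, the field $\QQ(T)$ has transcendence degree at most $e(n)$ for every nonsingular $n\times n\times n$ tensor $T$ over $K$.
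\end{theorem}
\Proof
Suppose not, and use the notation of Section \ref{sec:def}. Apply Theorem \ref{thm:walls} to the form $g$ of Lemma \ref{lem:g}. We obtain a wall $D$ at whose generic point $z$ we have $1\le\dim\ker T_u\le k$. The conditions \eqref{eq:good} are open, so they hold at $z$. By \eqref{eq:l} and Lemma \ref{lem:max} we have $k\ge\rho$ and $l>2\rho$, and for nonzero $P\in\cP_2$,
\[
26k\rho^2=O(n^{10/11}/\log n),\qquad\rk_CP\ge n^{10/11}(\log n)/16-1 .
\]
So the hypotheses of Theorem \ref{thm:sub} hold.

The scheme $\Gamma$ is defined over $F$. We view it over the algebraic closure $\overline F$ of $F$ in $\Kb$. Let $\cA$ be the variety of tensors over $\overline F$ with generic point $T$. It is smooth at $T$, with tangent space $\ft\otimes\Kb$. Let
\[
\cY=\{(T',u,v)\in\cA\times V_1\times V_2:T'(u,v)=0\}.
\]
By the definition of a system, the equations \eqref{eq:Gamma} are the same for all $T'\in\cA$. So $\cY$ is a subscheme of $\cA\times\Gamma$. By the first condition in \eqref{eq:good}, near $(T,z)$ it is cut out in $\cA\times\Gamma$ by $l-\rho$ equations $w\cdot T'(u,v)=0$, where the functionals $w$ span a complement of $C+\cP_1u+\cP_2v$. The values $B(u,v)$, $B\in\ft$, lie in the annihilator of $C+\cP_1u+\cP_2v$, and they span it by the second condition. So these $l-\rho$ equations have independent differentials along $\cA$. Hence the projection $\cY\to\Gamma$ is smooth at $(T,z)$.

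Now $Y$ is a geometric generic fibre of $\cY\to\cA$, and the characteristic is zero. So if $\xi\in\Gamma$ is the image of $z$, the local homomorphism $\cO_{\Gamma,\xi}\to\cO_{Y,z}$ is flat with regular fibres. The ring $\cO_{Y,z}$ has dimension one and is not regular. Therefore $\cO_{\Gamma,\xi}$ has dimension at most one and is not regular.

Let $\Sigma$ be the closure of $\xi$, with scalars extended to $\Kb$. It contains $D$, and the differentials of \eqref{eq:Gamma} are dependent along it. Every component of $\Gamma$ has dimension at least $n+l-\rho$, so $\dim\Sigma\ge n+l-\rho-1$. This contradicts Theorem \ref{thm:sub}.
\qed

\subsection{The number of nonsingular tensors over a finite field}\label{sec:count}

We now return to finite fields and prove the Main Theorem.

\begin{theorem}\label{thm:count}
For $n\ge n_0$ there are constants $c(n)$ and $p(n)$ such that $N_n(q)\le c(n)q^{e(n)}$ whenever $q$ is a prime, or a power of a prime greater than $p(n)$.
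\end{theorem}
\Proof
List as $Z_1,Z_2,\dots$ the closed subschemes of $\mathbb{A}^{n^3}_{\mathbb{Z}}$ whose fibre over $\QQ$ has dimension at most $e(n)$. Suppose that for each $i$ there is a nonsingular tensor $T_i$, over a finite field of characteristic greater than $i$, that lies outside $Z_1\cup\dots\cup Z_i$. A nonprincipal ultraproduct of the $T_i$ is a nonsingular tensor $T$, over a field $K$ as in Section \ref{sec:prelim}, that lies in no $Z_i$. Then $\QQ(T)$ has transcendence degree greater than $e(n)$, contrary to Theorem \ref{thm:trdeg}.

So a single scheme $Z=Z_1\cup\dots\cup Z_i$ contains all nonsingular tensors over all finite fields of large characteristic. For large $p$, the fibre of $Z$ over $\F_p$ has dimension at most $e(n)$ and bounded degree. It therefore has $O_n(q^{e(n)})$ points over $\Fq$. Enlarging the constant covers the finitely many remaining prime values of $q$.
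\qed

\medskip

A semifield of order $p^n$ is an $n$-dimensional algebra over $\F_p$, and its multiplication is a nonsingular tensor. This gives the statements about semifields and planes in the Main Theorem.

An $n$-dimensional space of $n\times n$ matrices over $\Fq$ is an MRD code of minimum distance $n$ exactly when it is the first contraction space of a nonsingular tensor. Each such space arises from $|\GL(n,q)|$ tensors. So the proportion $d_n(q)$ of these codes among all $n$-dimensional spaces is $N_n(q)/\prod_{i=0}^{n-1}(q^{n^2}-q^i)$. Using the orbit of the field for the lower bound, we obtain the following.

\begin{corollary}
Let $n\ge n_0$. As $q\to\infty$ through powers of primes greater than $p(n)$,
\[
-n^3+3n^2-2n-o(1)\ \le\ \log_qd_n(q)\ \le\ -n^3+n^{3-1/11}\log n+o(1).
\]
\end{corollary}

\begin{remark}
We do not expect $e(n)$ to be the true exponent, and we do not know whether it can be replaced by $n^{2+o(1)}$. The restriction on the characteristic comes from the method: resolution of singularities, the use of derivations to measure transcendence degree, and the regularity of generic fibres are all applied in characteristic zero. Whether $N_n(q)=q^{o(n^3)}$ for fixed $q$ and $n\to\infty$ is not settled here.
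\end{remark}

\begin{thebibliography}{99}

\bibitem{ADKL} S. Asgarli, L. Duan, N. Kaplan and K.-W. Lai, A geometric approach to the density of rank-metric codes, arXiv:2609.21189.

\bibitem{Ax} J. Ax, The elementary theory of finite fields, {\it Ann. of Math.} 88 (1968), 239--271.

\bibitem{BDE} A. Bik, J. Draisma and R. H. Eggermont, Polynomials and tensors of bounded strength, {\it Commun. Contemp. Math.} 21 (2019).

\bibitem{Fujino} O. Fujino, Fundamental theorems for the log minimal model program, {\it Publ. Res. Inst. Math. Sci.} 47 (2011), 727--789.

\bibitem{GL} H. Gluesing-Luerssen, On the sparseness of certain MRD codes, {\it Linear Algebra Appl.} 596 (2020); arXiv:1906.11691.

\bibitem{GK} F. G\"olo\u{g}lu and L. K\"olsch, An exponential bound on the number of non-isotopic commutative semifields, {\it Trans. Amer. Math. Soc.} 376 (2023).

\bibitem{GR} A. Gruica and A. Ravagnani, Common complements of linear subspaces and the sparseness of MRD codes, {\it SIAM J. Appl. Algebra Geom.} 6 (2022); arXiv:2011.02993.

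\bibitem{GRSZ} A. Gruica, A. Ravagnani, J. Sheekey and F. Zullo, Rank-metric codes, semifields, and the average critical problem, {\it SIAM J. Discrete Math.} 37 (2023); arXiv:2201.07193.

\bibitem{Higman} G. Higman, Enumerating $p$-groups. I. Inequalities, {\it Proc. London Math. Soc.} 10 (1960), 24--30.

\bibitem{Kantor} W. M. Kantor, Commutative semifields and symplectic spreads, {\it J. Algebra} 270 (2003), 96--114.

\bibitem{Knuth} D. E. Knuth, Finite semifields and projective planes, {\it J. Algebra} 2 (1965), 182--217.

\bibitem{KoAx} J. Koll\'ar, A conjecture of Ax and degenerations of Fano varieties, {\it Israel J. Math.} 162 (2007), 235--251.

\bibitem{KoBook} J. Koll\'ar, {\it Singularities of the Minimal Model Program}, Cambridge University Press, 2013.

\bibitem{KSZ} L. K\"olsch, P. Santonastaso and Y. Zhou, Iterative constructions of semifields 2-dimensional over a nucleus, arXiv:2611.25182.

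\bibitem{Lavrauw} M. Lavrauw, Finite semifields and nonsingular tensors, {\it Des. Codes Cryptogr.} 68 (2013), 205--227.

\bibitem{LaSh} M. Lavrauw and J. Sheekey, Canonical forms of $2\times3\times3$ tensors over the real field, algebraically closed fields, and finite fields, {\it Linear Algebra Appl.} 476 (2015), 133--147.

\bibitem{Me77} G. Menichetti, On a Kaplansky conjecture concerning three-dimensional division algebras over a finite field, {\it J. Algebra} 47 (1977), 400--410.

\bibitem{Me96} G. Menichetti, $n$-dimensional algebras over a field with a cyclic extension of degree $n$, {\it Geom. Dedicata} 63 (1996), 69--94.

\bibitem{NZ} G. P. Nagy and Y. Zhou, Semifields in prime dimensions and counterexamples to Kaplansky's conjecture, arXiv:2609.32651.

\bibitem{Schmidt} W. M. Schmidt, The density of integer points on homogeneous varieties, {\it Acta Math.} 154 (1985), 243--296.

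\end{thebibliography}

\end{document}
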